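\documentclass[11pt]{amsart}
\usepackage{amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ts}{\tilde\sigma}

\title{Inverse Transport Problem for Clouds Illuminated by the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passive cloud tomography asks whether the scattered light produced by a single collimated source determines the extinction coefficient in the three dimensional stationary radiative transport equation. We prove that every cloud in an open dense set is determined among all smooth clouds, with Lipschitz stability. The optical thickness is arbitrary, the light coming from the ground may be unknown, and only directions in a neighborhood of the upper hemisphere are observed. The top of every cloud is determined as well, and an example shows that uniqueness can fail below it.
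\end{abstract}
\maketitle

\section{Introduction}

This paper is about the recovery of a cloud from pictures of it. A cloud is lit by the sun from one direction and is imaged from many directions by airborne or satellite cameras. The observer has no control over the illumination, and most of the recorded light has been scattered many times. The goal is to find the extinction coefficient as a function of three variables. This technique, known as \emph{passive cloud tomography}, has been developed numerically in \cite{MCB, Levis15, Levis20, Lov1, Lov2}. Simulations in \cite{Forster} show that thick clouds have a ``veiled core'', whose details affect the images by less than the noise level. One would like to know whether exact data determine the cloud, core included.

Let $\Omega\subset\R^3$ be an open ball containing the cloud, let $e$ be the upward unit vector, and let $d\theta$ be the normalized measure on $\Sp$. We call $\theta$ \emph{horizontal} if $\theta\cdot e=0$. Sunlight travels in a fixed direction $\theta_0$ with $\theta_0\cdot e<0$. The radiance $u$ solves
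\begin{equation}\label{eq:RTE}
\begin{aligned}
\theta\cdot\nabla_x u+\sigma(x)u&=\sigma(x)Ku &&\text{in }\R^3\times\Sp,\\
u(x-s\theta,\theta)&=\delta_{\theta_0}(\theta)+f(x,\theta)&&\text{for large }s,
\end{aligned}
\end{equation}
where
\[
Ku(x,\theta):=\int_{\Sp}p(x,\theta',\theta)u(x,\theta')\,d\theta'.
\]
The extinction $\sigma\ge0$ is unknown. The kernel $p$ is the single scattering albedo times the phase function. It describes the droplets and is assumed known, as in \cite{Levis15}. The function $f$, also unknown, is the light arriving from the ground. We fix an arbitrarily small $\kappa$ with $0<\kappa<-\theta_0\cdot e$, and assume that $f=0$ for $\theta\cdot e\le\kappa$. A black ground corresponds to $f=0$.

We treat the source as a measure in $\theta$ and split off the direct beam, as in \cite{CS} and \cite[Section~4]{SZ}. Thus $u=I(x)\delta_{\theta_0}(\theta)+v$, where
\begin{equation}\label{eq:v}
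\begin{gathered}
I(x)=\exp\Big(-\int_0^\infty\sigma(x-s\theta_0)\,ds\Big),\\
\theta\cdot\nabla_xv+\sigma v=\sigma S,\qquad S:=Kv+p_0I,
\end{gathered}
\end{equation}
$p_0(x,\theta):=p(x,\theta_0,\theta)$, and the incoming value of $v$ is $f$. The measurement is
\begin{equation}\label{eq:data}
\cM(\sigma,f)(x,\theta):=\lim_{t\to\infty}v(x+t\theta,\theta),\qquad \theta\in\Theta:=\{\theta\cdot e>-\kappa\}.
\end{equation}
This is a single function on oriented lines. It does not include the shadow of the cloud, since $\theta_0\notin\Theta$.

The classical theory of inverse transport assumes knowledge of the albedo operator, that is, of the response to every illumination. The coefficients are then found from the singularities of its kernel; see \cite{CS, ST} for uniqueness, \cite{BJ} for stability, and the survey \cite{Bal}. These arguments do not apply to the one smooth function \eqref{eq:data}. Results with a single measurement are available for the time dependent equation, see \cite{MY, Acosta}, where the initial state takes the place of the illumination. For the stationary equation, \cite{KLNY} uses a source moving along a line and a truncated Fourier model. The linear problem of finding an internal source in a known generic medium was solved in \cite{SU}.

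The closest results concern models in which the source term is an independent unknown. The planar problem of identifying attenuation and source is analyzed in \cite{S-id}. In three dimensions, \cite{Zhou} proves generic uniqueness for perturbations with small support, and gives counterexamples, when the source has finite degree in $\theta$. In \eqref{eq:v}, the source $\sigma S$ depends on the whole cloud through all orders of scattering. To our knowledge, no uniqueness theorem for \eqref{eq:data} has been proved before.

We obtain the following results for smooth coefficients. For each $p$ and $f$ there is an open dense set of clouds $\sigma$ for which $\cM(\sigma,f)$ determines both $\sigma$ and $f$ among \emph{all} admissible pairs, and the determination of $\sigma$ is Lipschitz stable; see Theorems~\ref{thm:main} and~\ref{thm:generic}. Neither cloud is assumed to be thin, and the two are not assumed to be close. Without any generic condition, the top of the cloud is determined, and connected analytic clouds are determined within their class; see Theorem~\ref{thm:top} and Corollary~\ref{cor:an}. Finally, Theorem~\ref{thm:invisible} gives an admissible kernel for which uniqueness fails, so the generic condition cannot be dropped in this class of kernels.

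The proof goes as follows. The difference of two measurements is an X-ray transform of the difference of the two extinctions, plus scattering terms. Its weight is, up to attenuation, the function $W=S-v$ of the first cloud. Identities of this kind appear in \cite{S-id, Zhou}, and we combine ours with an exponential weight in the manner of \cite{BK}. The difficulty is that $W$ has no sign: adding droplets brightens some rays and dims others. The results on weighted X-ray transforms in \cite{Finch, UV, PSUZ} assume a weight without zeros. We keep the convex exponential weights of \cite{UV}, but we express the weighted norm through Fourier transforms at complex frequencies $\zeta$. The Fourier slice identity on $\{\zeta\cdot\theta=0\}$ can be differentiated any number of times along the complex vector field $(\zeta\times\theta)\cdot\nabla_\theta$; this is a form of John's equation \cite{John}. It therefore suffices that $W$ vanish to finite order along these fields, and we show that this holds generically.

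Section~\ref{sec:pre} treats the direct problem and defines the condition on $W$. The uniqueness and stability theorems are proved in Section~\ref{sec:main}, and the counterexample is constructed in Section~\ref{sec:invisible}.

\section{Preliminaries}\label{sec:pre}

Let $B$ be the ball concentric with $\Omega$ and of twice its radius. For functions of $(x,\theta)$ we write $C^k=C^k(\overline B\times\Sp)$. The dot product on $\C^3$ is bilinear, and $|\cdot|$ is the Hermitian norm. Set
\[
\cC:=\{\sigma\in C^\infty(\R^3)\mid\sigma\ge0,\ \supp\sigma\subset\overline\Omega\}.
\]

\begin{definition}\label{def:adm}
The kernel $p$ and the pair $(\sigma,f)$ are \emph{admissible} if
\begin{enumerate}
\item $p\in C^\infty(\R^3\times\Sp\times\Sp)$, $p\ge0$, $\int_{\Sp}p(x,\theta',\theta)\,d\theta\le1$, and $p_0(x,\theta)>0$ for horizontal $\theta$;
\item $\sigma\in\cC$;
\item $f\in C^\infty(\R^3\times\Sp)$, $f\ge0$, $\theta\cdot\nabla_xf=0$, and $f=0$ for $\theta\cdot e\le\kappa$.
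\end{enumerate}
\end{definition}

Condition (1) allows conservative scattering. It covers isotropic scattering and the Rayleigh and Henyey--Greenstein phase functions. An admissible $p$ is fixed until Section~\ref{sec:invisible}.

For $F$ supported in $\overline\Omega\times\Sp$, put
\[
GF(x,\theta):=\int_0^\infty e^{-\int_0^s\sigma(x-t\theta)\,dt}F(x-s\theta,\theta)\,ds,
\qquad TS:=KG(\sigma S).
\]
With $f_\sigma(x,\theta):=f(x,\theta)\exp(-\int_0^\infty\sigma(x-s\theta)ds)$, problem \eqref{eq:v} is equivalent to
\begin{equation}\label{eq:int}
(\mathrm{Id}-T)S=Kf_\sigma+p_0I,\qquad v=f_\sigma+G(\sigma S).
\end{equation}

\begin{lemma}\label{lem:direct}
Let $(\sigma,f)$ be admissible. Then $\mathrm{Id}-T$ is invertible on $C^k$ for every $k\ge0$. Problem \eqref{eq:v} has a unique continuous solution. It is smooth, and $v\ge0$, $S\ge p_0I$. For fixed $f$, the functions $S,v\in C^k$ depend smoothly on $\sigma$ in the $C^k$ norm.
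\end{lemma}

\begin{proof}
Choose $q\in(0,1)$ with $q\ge1-\exp(-\operatorname{diam}(\Omega)\|\sigma\|_{L^\infty})$, and let $\|S\|_\sigma=\iint\sigma|S|\,dx\,d\theta$. Integration along each line gives $\|G(\sigma S)\|_\sigma\le q\|S\|_\sigma$. Since $K$ does not increase the $L^1(\Sp)$ norm, $\|TS\|_\sigma\le q\|S\|_\sigma$.

Write $S^*(x)=\sup_\theta|S(x,\theta)|$. As $p$ is bounded on $\overline B\times\Sp\times\Sp$,
\[
\int\sigma\,(TS)^*dx\le C\|S\|_\sigma,\qquad
(TS)^*(x)\le C\int_\Omega\frac{\sigma(y)S^*(y)}{|x-y|^2}\,dy,\quad x\in\overline B.
\]
The function $|x|^{-2}$ is locally in $L^{4/3}$. Four applications of Young's inequality give $\|T^5S\|_{L^\infty}\le C\|S\|_\sigma$, and hence $\|T^j\|_{C^0\to C^0}\le Cq^j$ for all $j$.

The commutator $[\partial_x^\alpha,T]S$ is bounded by the $x$-derivatives of $S$ of order less than $|\alpha|$, and $\theta$-derivatives of $TS$ fall only on $p$. Using
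\[
\partial_x^\alpha T^j=T^j\partial_x^\alpha+\sum_{i=0}^{j-1}T^{j-1-i}[\partial_x^\alpha,T]T^i
\]
and induction on $|\alpha|$, we get $\|T^j\|_{C^k\to C^k}\le C_k(1+j)^kq^j$. So the Neumann series for \eqref{eq:int} converges in every $C^k$, and its terms are non-negative. The formulas for $v$ and $S$ then extend the solution to $\R^3\times\Sp$. Finally, $T$, $I$ and $f_\sigma$ are defined for all $C^k$ functions $\sigma$ supported in $\overline\Omega$, and they depend smoothly on $\sigma$ in the respective $C^k$ norms. So does $(\mathrm{Id}-T)^{-1}$, wherever it exists.
\end{proof}

We define the \emph{contrast} of the pair $(\sigma,f)$ by
\[
W:=S-v.
\]
Then $\theta\cdot\nabla_xv=\sigma W$, and therefore
\begin{equation}\label{eq:vW}
v(x,\theta)=\int_0^\infty(\sigma W)(x-s\theta,\theta)\,ds\qquad\text{if }\theta\cdot e\le\kappa.
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis. The vector fields $R_j=(e_j\times\theta)\cdot\nabla_\theta$ span the tangent planes of $\Sp$. We denote by $R^J$ a product of $|J|$ of them. For $\omega\in\C^3$ set
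\[
L_\omega:=(\omega\times\theta)\cdot\nabla_\theta=\sum_{j=1}^3\omega_jR_j.
\]
The property we need is
\begin{equation}\label{eq:tangent}
L_\omega(\omega\cdot\theta)=(\omega\times\theta)\cdot\omega=0.
\end{equation}

\begin{definition}\label{def:nondeg}
The pair $(\sigma,f)$ is \emph{non-degenerate of order $m$} at $(x,\theta)$ if, for every $\omega\in\C^3\setminus\{0\}$ with $\omega\cdot\theta=0$, there is $k\in\{0,\dots,m\}$ such that $L_\omega^kW(x,\theta)\ne0$. We denote by $\cO_f$ the set of $\sigma\in\cC$ for which $(\sigma,f)$ is non-degenerate of order $6$ at all $(x,\theta)$ with $x\in\overline\Omega$ and $\theta$ horizontal.
\end{definition}

In particular, non-degeneracy holds wherever $W\neq0$. Since we may take $|\omega|=1$, the condition is open in $(x,\theta)$. On a compact set of points where it holds, there is $c>0$ with
\begin{equation}\label{eq:lower}
\sum_{k=0}^m|L_\omega^kW(x,\theta)|^2\ge c\qquad\text{whenever }|\omega|=1,\ \omega\cdot\theta=0.
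\end{equation}

\section{Main theorems}\label{sec:main}

Let $(\sigma,f)$ and $(\ts,\tilde f)$ be admissible. Quantities belonging to the second pair carry a tilde, and we put
\[
b=\ts-\sigma,\qquad w=\tilde v-v,\qquad\beta=\tilde I-I,\qquad\phi=\cM(\ts,\tilde f)-\cM(\sigma,f).
\]
Subtracting the equations gives
\begin{equation}\label{eq:diff}
\begin{aligned}
(\theta\cdot\nabla_x+\ts)w&=F:=bW+\ts(Kw+p_0\beta),\\
(\theta_0\cdot\nabla_x+\ts)\beta&=-bI.
\end{aligned}
\end{equation}
Here $W$ is the contrast of the first pair only. The integrating factor
\[
E(x,\theta):=\exp\Big(-\int_0^\infty\ts(x+s\theta)\,ds\Big)
\]
satisfies $\theta\cdot\nabla_x(Ew)=EF$. Since $p$ is smooth, for every $J$ and all $x\in\overline\Omega$,
\begin{equation}\label{eq:r}
|R^J(Kw+p_0\beta)(x,\theta)|\le C_J\,r(x),\qquad r(x):=|\beta(x)|+\int_{\Sp}|w(x,\theta')|\,d\theta'.
\end{equation}

We place the origin far below the center of $\Omega$, so that $x/|x|$ is close to $e$ for $x\in\overline B$. We call the origin \emph{distant} if, for all $x\in\overline B$,
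\begin{equation}\label{eq:origin}
\Big|\frac{x}{|x|}-e\Big|<\kappa,\qquad\text{and}\qquad p_0(x,\theta)>0\ \text{ for }\theta\perp x.
\end{equation}
This holds for every origin that is low enough. For such $x$, the first inequality gives
\begin{equation}\label{eq:signs}
x\cdot\theta\le0\ \Rightarrow\ \theta\cdot e<\kappa,\qquad
x\cdot\theta\ge0\ \Rightarrow\ \theta\in\Theta,\qquad x\cdot\theta_0<0.
\end{equation}
We use the norms $\|h\|_\tau:=\|e^{\tau|x|^2}h\|_{L^2(\Omega)}$ with $\tau\ge1$.

\subsection{Weighted estimates}

We first show that multiple scattering and the change in the direct beam are of lower order in these norms.

\begin{lemma}\label{lem:r}
Fix a distant origin, an admissible pair $(\sigma,f)$ and $A>0$. There are $C$ and $\tau_0$ such that, for all admissible $(\ts,\tilde f)$ with $\|\ts\|_{L^\infty}\le A$ and all $\tau\ge\tau_0$,
\[
\|r\|_\tau\le C\tau^{-1/2}\|b\|_\tau+Ce^{C\tau}\|\phi\|_{L^2(B\times\Theta)}.
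\]
\end{lemma}

\begin{proof}
Let $x\in\Omega$. If $x\cdot\theta\le0$, the incoming value of $w$ is zero by \eqref{eq:signs}, so
\[
|w(x,\theta)|\le\int_0^\infty|F(x-s\theta,\theta)|\,ds,\qquad\text{and}\quad|x-s\theta|^2\ge|x|^2+s^2.
\]
If $x\cdot\theta>0$, then $\theta\in\Theta$ and the outgoing value of $w$ is $\phi$, so
\[
|w(x,\theta)|\le C|\phi(x,\theta)|+C\int_0^\infty|F(x+s\theta,\theta)|\,ds,\qquad\text{and}\quad|x+s\theta|^2\ge|x|^2+s^2.
\]
Also $|F|\le C(|b|+r)\one_{\overline\Omega}$. In both cases,
\begin{multline*}
e^{\tau|x|^2}|w(x,\theta)|\le C\int_\R e^{-\tau s^2}\Big(e^{\tau|\cdot|^2}(|b|+r)\one_{\overline\Omega}\Big)(x+s\theta)\,ds\\
+Ce^{C\tau}\one_\Theta(\theta)|\phi(x,\theta)|.
\end{multline*}
The argument of the first case applies to $\beta$, because $x\cdot\theta_0<0$ and $0<I\le1$. Taking $L^2(\Omega)$ norms, using Minkowski's inequality and integrating in $\theta$, we find
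\[
\|r\|_\tau\le C\tau^{-1/2}\big(\|b\|_\tau+\|r\|_\tau\big)+Ce^{C\tau}\|\phi\|_{L^2(B\times\Theta)}.
\]
For large $\tau$, the term with $r$ on the right is absorbed.
\end{proof}

The next estimate is the core of the paper.

\begin{theorem}\label{thm:carleman}
Fix a distant origin and a compact set $Z\subset\overline\Omega$. Assume that $(\sigma,f)$ is non-degenerate of order $m$ at all $(y,\theta)$ with $y\in Z$ and $\theta\perp y$. For every $A>0$ there are $C$ and $\tau_0$ such that
\begin{equation}\label{eq:carleman}
\|b\|_\tau\le C\|\one_{\Omega\setminus Z}\,b\|_\tau+Ce^{C\tau}\|\phi\|_{H^{m+2}(B\times\Theta)}
\end{equation}
for all $\tau\ge\tau_0$ and all admissible $(\ts,\tilde f)$ with $\|\ts\|_{C^{m+3}}\le A$.
\end{theorem}

\begin{proof}
Let $\Theta_0=\{|\theta\cdot e|<\kappa\}$. Take $\chi\in C_0^\infty(B)$ equal to $1$ near $\overline\Omega$. By \eqref{eq:diff},
\begin{equation}\label{eq:Q}
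\theta\cdot\nabla_x(\chi Ew)=ab+g+D,
\end{equation}
where
\[
a=EW,\qquad g=E\ts(Kw+p_0\beta),\qquad D=(\theta\cdot\nabla\chi)Ew.
\]
Let $x\notin\overline\Omega$ and $\theta\in\Theta_0$. By convexity, one of the two rays from $x$ with directions $\mp\theta$ misses $\overline\Omega$. If the backward ray does, then $Ew=0$ at $(x,\theta)$. If the forward ray does, then $Ew=\phi$ there. Both conditions are open in $\theta$, so $R^J(Ew)$ equals either $0$ or $R^J\phi$ at $(x,\theta)$. Together with \eqref{eq:r}, this gives, for $|J|\le m+2$, $x,y\in\overline B$ and $\theta\in\Theta_0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|R^Ja(x,\theta)-R^Ja(y,\theta)|\le C|x-y|,\qquad|R^Jg(x,\theta)|\le Cr(x)\one_{\overline\Omega}(x),\\
\|R^JD\|_{L^2(B\times\Theta_0)}\le C\|\phi\|_{H^{m+2}(B\times\Theta)}.
\end{gathered}
\end{equation}

\emph{Step 1: the slice identity and its derivatives.} Let $\zeta\in\C^3\setminus\{0\}$ and $\omega=\zeta/|\zeta|$. Since $\chi Ew$ has compact support in $x$, \eqref{eq:Q} gives
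\[
\int e^{-i\zeta\cdot x}(ab+g+D)(x,\theta)\,dx=i(\zeta\cdot\theta)\int e^{-i\zeta\cdot x}(\chi Ew)(x,\theta)\,dx
\]
for all $\theta\in\Sp$. By \eqref{eq:tangent}, $L_\omega$ commutes with multiplication by $\zeta\cdot\theta$. Hence, for every $k\ge0$,
\begin{equation}\label{eq:john}
\int e^{-i\zeta\cdot x}L_\omega^k(ab+g+D)(x,\theta)\,dx=0\qquad\text{if }\zeta\cdot\theta=0.
\end{equation}

\emph{Step 2: a pointwise inequality in phase space.} For $h\in L^2$ supported in $\overline B$ and $y,\xi\in\R^3$, define the FBI transform (see, e.g., \cite{Martinez}) of $e^{\tau|x|^2}h$ by
\begin{align*}
\cF h(y,\xi)&:=c_\tau\int e^{-i\xi\cdot x-\tau|x-y|^2}e^{\tau|x|^2}h(x)\,dx\\
&\phantom{:}=c_\tau e^{-\tau|y|^2}\int e^{-i\zeta\cdot x}h(x)\,dx,\qquad\zeta=\xi+2i\tau y,
\end{align*}
where $c_\tau=(2\pi)^{-3/2}(2\tau/\pi)^{3/4}$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int|\cF h(y,\xi)|^2d\xi=\int\gamma_\tau(x-y)e^{2\tau|x|^2}|h(x)|^2dx,
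\end{equation}
with $\gamma_\tau(z)=(2\tau/\pi)^{3/2}e^{-2\tau|z|^2}$. This Gaussian has integral $1$, and $\int|z|^2\gamma_\tau\,dz=C/\tau$.

Choose an open set $U$ with $Z\subset U\subset B$ such that \eqref{eq:lower} holds at all $(y,\theta)$ with $y\in U$ and $\theta\perp y$. Leibniz' rule applied to $W=E^{-1}a$ shows that \eqref{eq:lower} holds there for $a$ too, with a smaller $c$ depending on $A$.

Fix $y\in U$ and $\xi\in\R^3$. Since we are in three dimensions, there is a real unit vector $\theta$ orthogonal to both $y$ and $\xi$. Then $\zeta\cdot\theta=0$, and $\theta\in\Theta_0$ by \eqref{eq:origin}. Put
\[
Q_y(x,\theta):=\big(a(x,\theta)-a(y,\theta)\big)b(x)+g(x,\theta)+D(x,\theta).
\]
Identity \eqref{eq:john} now reads
\[
L_\omega^ka(y,\theta)\;\cF b(y,\xi)=-\cF\big[L_\omega^kQ_y(\cdot,\theta)\big](y,\xi).
\]
We sum the squared moduli over $k\le m$ and use the lower bound for $a$. The operator $L_\omega^k$ is a combination of the $R^J$, $|J|=k$, with coefficients of modulus at most one. By the Sobolev embedding $H^2(\Theta_0)\subset L^\infty(\Theta_0)$, we obtain
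\begin{equation}\label{eq:pointwise}
\begin{aligned}
|\cF b(y,\xi)|^2&\le C\sum_{|J|\le m}\sup_{\theta\in\Theta_0}\big|\cF[R^JQ_y(\cdot,\theta)](y,\xi)\big|^2\\
&\le C\sum_{|J|\le m+2}\int_{\Theta_0}\big|\cF[R^JQ_y(\cdot,\theta)](y,\xi)\big|^2d\theta.
\end{aligned}
\end{equation}
The direction $\theta$ chosen above no longer appears, and $C$ is independent of $y$, $\xi$ and $\tau$.

\emph{Step 3: integration.} Integrate \eqref{eq:pointwise} over $\xi\in\R^3$ using \eqref{eq:planch}, and then over $y\in U$. By \eqref{eq:bounds},
\[
\int(\gamma_\tau*\one_U)\,e^{2\tau|x|^2}|b|^2dx\le C\Big(\tau^{-1}\|b\|_\tau^2+\|r\|_\tau^2+e^{C\tau}\|\phi\|^2_{H^{m+2}(B\times\Theta)}\Big).
\]
For large $\tau$ we have $\gamma_\tau*\one_U\ge1/2$ on $Z$. With Lemma~\ref{lem:r}, it follows that
\[
\|b\|_\tau^2\le\|\one_{\Omega\setminus Z}\,b\|_\tau^2+C\tau^{-1}\|b\|_\tau^2+Ce^{C\tau}\|\phi\|^2_{H^{m+2}(B\times\Theta)}.
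\]
Increasing $\tau_0$ to absorb the middle term, we get \eqref{eq:carleman}.
\end{proof}

\subsection{Recovery of $\sigma$ and $f$}

Only one of the two clouds needs to be non-degenerate.

\begin{theorem}\label{thm:main}
Let $(\sigma,f)$ be admissible with $\sigma\in\cO_f$, and let $(\ts,\tilde f)$ be any admissible pair. If $\cM(\ts,\tilde f)=\cM(\sigma,f)$ on $\R^3\times\Theta$, then $\ts=\sigma$ and $\tilde f=f$. Moreover, if $\|\ts\|_{C^9}\le A$, then
\begin{equation}\label{eq:stab}
\|\ts-\sigma\|_{L^2(\Omega)}\le C\,\|\cM(\ts,\tilde f)-\cM(\sigma,f)\|_{H^8(B\times\Theta)},
\end{equation}
where $C$ depends on the geometry, $p$, $\sigma$, $f$ and $A$, but not otherwise on $(\ts,\tilde f)$.
\end{theorem}

\begin{proof}
By compactness, there is $\eps>0$ such that $(\sigma,f)$ is non-degenerate of order $6$ for $x\in\overline\Omega$ and $|\theta\cdot e|\le\eps$. Choose a distant origin with $\big|x/|x|-e\big|<\eps$ on $\overline B$. Then Theorem~\ref{thm:carleman} applies with $Z=\overline\Omega$ and $m=6$. Taking $\tau=\tau_0$ gives \eqref{eq:stab}.

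If $\phi=0$, then $b=0$ by \eqref{eq:stab}, and $r=0$ in $\Omega$ by Lemma~\ref{lem:r}. Hence $F=0$, and $Ew$ is constant along lines. For $\theta\in\Theta$ this gives
\[
0=\phi=(\tilde f-f)\exp\Big(-\int_\R\sigma(x+s\theta)\,ds\Big).
\]
So $\tilde f=f$ for $\theta\in\Theta$. In the remaining directions both functions vanish.
\end{proof}

\subsection{Generic clouds}

We show next that at a zero of the contrast, its Taylor coefficients in $\theta$ can be changed freely by perturbing the cloud. For $h\in C_0^\infty(\{\sigma>0\})$, a dot denotes the derivative at $\eps=0$ along $\sigma+\eps h$, with $f$ fixed. Differentiating \eqref{eq:v}, we get
\begin{equation}\label{eq:lin}
\begin{gathered}
\dot I(x)=-I(x)\int_0^\infty h(x-s\theta_0)\,ds,\qquad(\mathrm{Id}-T)\dot S=KG(hW)+p_0\dot I,\\
\dot W=\dot S-G(\sigma\dot S)-G(hW).
\end{gathered}
\end{equation}
These formulas extend by linearity to complex valued $h$.

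\begin{lemma}\label{lem:jets}
Let $x\in\overline\Omega$, let $\theta_1$ be horizontal, and suppose that $W(x,\theta_1)=0$. Then, for every $m$, the map that sends a real $h\in C_0^\infty(\{\sigma>0\})$ to the $m$-jet of $\dot W(x,\cdot)$ at $\theta_1$ is onto the space of real $m$-jets.
\end{lemma}

\begin{proof}
We use the orthogonal projection onto $\theta_1^\perp$ as a chart near $\theta_1$. A non-zero linear functional $\Lambda$ on $m$-jets is a differential operator of some order $n\le m$, evaluated at $\theta_1$. Its principal part is $P(\nabla)$, where $P\neq0$ is a homogeneous polynomial of degree $n$ on $\theta_1^\perp$. It suffices to find a complex valued $h$ with $\Lambda\dot W(x,\cdot)\ne0$, since its real or imaginary part then has the same property.

We have $v(x,\theta_1)=S(x,\theta_1)\ge p_0(x,\theta_1)I(x)>0$. By \eqref{eq:vW}, there is $s_0>0$ such that $\sigma>0$ and $W(\cdot,\theta_1)>0$ in a ball centered at $x-s_0\theta_1$. Let $\psi\ge0$ be smooth, supported in that ball, and positive at its center. Since $\theta_0$ is not parallel to $\theta_1$, we can choose $\eta\in\theta_1^\perp$ with $P(\eta)\ne0$ and $\eta\cdot\theta_0\ne0$. Take
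\[
h(z)=\psi(z)e^{i\lambda\eta\cdot z},\qquad\lambda\to\infty.
\]
Then
\begin{equation}\label{eq:osc}
G(hW)(z,\theta)=e^{i\lambda\eta\cdot z}\int_0^\infty e^{-i\lambda s\,\eta\cdot\theta}\alpha(z,\theta,s)\,ds,
\end{equation}
where $\alpha=e^{-\int_0^s\sigma(z-t\theta)dt}(\psi W)(z-s\theta,\theta)$ is smooth, is independent of $\lambda$, and vanishes for large $s$.

One integration by parts in $s$ shows that the integral in \eqref{eq:osc}, and each of its $z$-derivatives, is $O\big(\min\{1,(\lambda|\eta\cdot\theta|)^{-1}\}\big)$ uniformly in $z\in\overline B$. The integral of this bound over $\Sp$ tends to zero. Since $\theta$-derivatives of $KG(hW)$ fall only on $p$, we get $\|KG(hW)\|_{C^n}=o(\lambda^n)$. The same integration by parts gives $\|p_0\dot I\|_{C^n}=O(\lambda^{n-1})$, because $\eta\cdot\theta_0\ne0$. By Lemma~\ref{lem:direct} and \eqref{eq:lin},
\[
\|\dot S\|_{C^n}+\|G(\sigma\dot S)\|_{C^n}=o(\lambda^n).
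\]
We now apply $\Lambda$ to \eqref{eq:osc} at $z=x$. Since $\eta\cdot\theta_1=0$, this yields
\[
\Lambda\dot W(x,\cdot)=-(-i\lambda)^nP(\eta)e^{i\lambda\eta\cdot x}\int_0^\infty s^n\alpha(x,\theta_1,s)\,ds+o(\lambda^n).
\]
The integral is positive, so the right-hand side is non-zero for large $\lambda$.
\end{proof}

\begin{theorem}\label{thm:generic}
For every admissible $p$ and $f$, the set $\cO_f$ is open in $\cC$ with respect to the $C^6$ norm, and dense in $\cC$ with respect to the $C^\infty$ topology.
\end{theorem}

\begin{proof}
Openness follows from \eqref{eq:lower} and the continuous dependence in Lemma~\ref{lem:direct}.

To prove density, fix $\sigma\in\cC$. Let $Y$ be the set of triples $\mathsf y=(x,\theta,[\omega])$, where $x\in B$, $\theta$ is horizontal, and $[\omega]$ is a complex line in $\{\omega\in\C^3\mid\omega\cdot\theta=0\}$. It is a manifold of real dimension $3+1+2=6$. Let $Y_0$ be its compact subset where $x\in\overline\Omega$. Choosing the representative $\omega$ locally and smoothly, set
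\[
\Phi(\mathsf y,\sigma):=\big(L_\omega^kW(x,\theta)\big)_{k=0}^6\in\C^7.
\]
The zeros of $\Phi$ do not depend on this choice, and $\sigma\in\cO_f$ exactly when the compact set $N=\{\mathsf y\in Y_0\mid\Phi(\mathsf y,\sigma)=0\}$ is empty. Suppose that it is not empty.

Let $\mathsf y\in N$. Since $\omega\times\theta\ne0$, the functional $L_\omega^k$ at $\theta$ has order exactly $k$. These seven functionals are thus linearly independent on the complex $6$-jets. The real jets that they all annihilate form a subspace of real codimension at least $7$, because its complexification lies in their common kernel. Moreover, $W(x,\theta)=0$. By Lemma~\ref{lem:jets}, the derivative of $\Phi(\mathsf y,\cdot)$ in the directions $h\in C_0^\infty(\{\sigma>0\})$ has real rank at least $7$.

As $N$ is compact, finitely many directions $h_1,\dots,h_l$ achieve this rank at all points of $N$. Put $\sigma_t=\sigma+\sum_jt_jh_j$, which is in $\cC$ for small $t\in\R^l$. The map $(\mathsf y,t)\mapsto\Phi(\mathsf y,\sigma_t)$ is smooth and has rank at least $7$ in a neighborhood of $N\times\{0\}$. For small $\eps$, this neighborhood contains all its zeros with $\mathsf y\in Y_0$ and $|t|<\eps$. By the implicit function theorem, those zeros lie in countably many submanifolds of dimension $6+l-7=l-1$. Their projection to $\R^l$ has measure zero. Therefore $\sigma_t\in\cO_f$ for almost every $t$ with $|t|<\eps$.
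\end{proof}

\subsection{Recovery of the cloud top}

Horizontal rays grazing the top of a cloud carry no scattered light, so the contrast is positive there. This gives a result with no generic condition.

\begin{theorem}\label{thm:top}
Let $(\sigma,f)$ and $(\ts,\tilde f)$ be admissible pairs with the same measurements, and assume $\sigma\not\equiv0$. Fix a distant origin, and let $\ell=\max\{|x|:x\in\supp\sigma\}$. Then there is $\eps>0$, independent of $(\ts,\tilde f)$, such that $\ts=\sigma$ for $|x|>\ell-\eps$.
\end{theorem}

\begin{proof}
Let $y\in\overline\Omega$, $|y|\ge\ell$ and $\theta\perp y$. The line $y+\R\theta$ lies in $\{|x|\ge\ell\}$, where $\sigma=0$. By \eqref{eq:signs} and \eqref{eq:vW}, $v(y,\theta)=0$, so $W(y,\theta)\ge p_0(y,\theta)I(y)>0$. By compactness, $W(y,\theta)>0$ also for $y\in Z:=\overline\Omega\cap\{|x|\ge\ell-\eps\}$ and $\theta\perp y$, with some $\eps\in(0,\ell)$. Theorem~\ref{thm:carleman} with $m=0$ gives
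\[
\|b\|_\tau\le Ce^{\tau(\ell-\eps)^2}\|b\|_{L^2(\Omega)},\qquad\tau\ge\tau_0.
\]
Letting $\tau\to\infty$, we see that $b=0$ for $|x|>\ell-\eps$.
\end{proof}

\begin{corollary}\label{cor:an}
Let $(\sigma,f)$ and $(\ts,\tilde f)$ be admissible pairs with the same measurements. Assume that the sets $\{\sigma>0\}$ and $\{\ts>0\}$ are connected, and that $\sigma$ and $\ts$, respectively, are real analytic on them. Then $\ts=\sigma$ and $\tilde f=f$.
\end{corollary}

\begin{proof}
If both clouds vanish, they are equal. Otherwise we may assume $\sigma\not\equiv0$. Let $V$ be the set of points having a neighborhood on which $\ts=\sigma>0$. It is open, and it is non-empty by Theorem~\ref{thm:top}. Suppose $x\in\overline V$ and one of $\sigma(x)$, $\ts(x)$ is positive. Then both are, by continuity, and so both functions are analytic near $x$. It follows that $x\in V$. By connectedness, $V=\{\sigma>0\}=\{\ts>0\}$, and $\ts=\sigma$. The equality $\tilde f=f$ follows from Lemma~\ref{lem:r}, as in the proof of Theorem~\ref{thm:main}.
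\end{proof}

\section{Invisible clouds}\label{sec:invisible}

A piece of cloud with zero contrast scatters into each ray exactly the light that it removes from it. If its shadow falls on no other part of the cloud, it leaves no trace in the scattered light. We construct such a piece in the hole of a ring-shaped cloud.

\begin{theorem}\label{thm:invisible}
Let $\Omega=\{|x|<3\}$, $e=e_3$, $\theta_0=-e$, and let $f$ be admissible. There is $\sigma\in\cC$ with the following property. For every non-negative $b\in C_0^\infty(\{|x|<1/2\})$ there is an admissible kernel $p$ for which the clouds $\sigma$ and $\ts=\sigma+b$ produce the same $v$ on all of $\R^3\times\Sp$. In particular, $\cM(\ts,f)=\cM(\sigma,f)$.
\end{theorem}

\begin{proof}
Choose $\sigma\in\cC$ that is positive exactly on the ring
\[
\{1<x_1^2+x_2^2<4,\ |x_3|<2\}.
\]
Let $I$, $v$ and $S$ solve \eqref{eq:v} for this cloud and the kernel identically equal to $1$. Every horizontal ray from a point with $|x|<1$ meets the ring, where $\sigma S\ge\sigma I>0$. Hence $v(x,\theta)>0$ for $|x|<1$ and horizontal $\theta$.

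Let $\tilde I$ be the direct beam of $\ts$. It agrees with $I$ where $x_1^2+x_2^2\ge1/4$, in particular on $\supp\sigma$. Take $\chi\in C_0^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1/2$, and define
\[
p(x,\theta',\theta):=1-\chi(x)+\chi(x)\,\frac{v(x,\theta)}{\tilde I(x)+\int_{\Sp}v(x,\theta'')\,d\theta''}.
\]
This kernel is smooth and non-negative, its integral in $\theta$ is at most $1$, and it is positive for horizontal $\theta$. It is therefore admissible. Since $p=1$ on $\supp\sigma$, the function $v$ is still the solution for the cloud $\sigma$.

With this kernel, $Kv+p_0\tilde I$ equals $S$ on $\supp\sigma$ and equals $v$ on $\supp b$. Consequently,
\[
\ts\,(Kv+p_0\tilde I-v)=\sigma(S-v)=\theta\cdot\nabla_xv.
\]
So $v$ also solves \eqref{eq:v} for the cloud $\ts$, and $\tilde v=v$ by Lemma~\ref{lem:direct}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, neither cloud belongs to $\cO_f$ when $b\not\equiv0$. The kernel in this example depends on $x$. We do not know whether uniqueness holds for every smooth cloud when $p=p(\theta'\cdot\theta)$. For such kernels, as for all admissible ones, we have proved it for generic clouds and within the analytic class of Corollary~\ref{cor:an}.
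\end{remark}

\begin{remark}
Theorem~\ref{thm:main} shows that a generic cloud has no exactly invisible core, however thick it is. This is consistent with the observations in \cite{Forster}, which concern a fixed noise level: we give no control of the constant in \eqref{eq:stab} as the optical thickness grows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Acosta}
S.~Acosta.
\newblock Recovery of the absorption coefficient in radiative transport from a single measurement.
\newblock {\em Inverse Probl. Imaging}, 9(2):289--300, 2015.

\bibitem{Bal}
G.~Bal.
\newblock Inverse transport theory and applications.
\newblock {\em Inverse Problems}, 25(5):053001, 2009.

\bibitem{BJ}
G.~Bal and A.~Jollivet.
\newblock Stability estimates in stationary inverse transport.
\newblock {\em Inverse Probl. Imaging}, 2(4):427--454, 2008.

\bibitem{BK}
A.~L. Bukhgeim and M.~V. Klibanov.
\newblock Global uniqueness of a class of multidimensional inverse problems.
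\newblock {\em Soviet Math. Dokl.}, 24:244--247, 1981.

\bibitem{CS}
M.~Choulli and P.~Stefanov.
\newblock An inverse boundary value problem for the stationary transport equation.
\newblock {\em Osaka J. Math.}, 36(1):87--104, 1999.

\bibitem{Finch}
D.~V. Finch.
\newblock Uniqueness for the attenuated {X}-ray transform in the physical range.
\newblock {\em Inverse Problems}, 2:197--203, 1986.

\bibitem{Forster}
L.~Forster, A.~B. Davis, D.~J. Diner, and B.~Mayer.
\newblock Cloud tomography from space using {MISR} and {MODIS}: locating the ``veiled core'' in opaque convective clouds.
\newblock {\em arXiv:1910.00077}, 2019.

\bibitem{John}
F.~John.
\newblock The ultrahyperbolic differential equation with four independent variables.
\newblock {\em Duke Math. J.}, 4:300--322, 1938.

\bibitem{KLNY}
M.~V. Klibanov, J.~Li, L.~H. Nguyen, and Z.~Yang.
\newblock Convexification numerical method for a coefficient inverse problem for the radiative transport equation.
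\newblock {\em arXiv:2206.11675}, 2022.

\bibitem{Levis15}
A.~Levis, Y.~Y. Schechner, A.~Aides, and A.~B. Davis.
\newblock Airborne three-dimensional cloud tomography.
\newblock In {\em Proc. IEEE Int. Conf. on Computer Vision}, pages 3379--3387, 2015.

\bibitem{Levis20}
A.~Levis, Y.~Y. Schechner, A.~B. Davis, and J.~Loveridge.
\newblock Multi-view polarimetric scattering cloud tomography and retrieval of droplet size.
\newblock {\em Remote Sensing}, 12(17):2831, 2020.

\bibitem{Lov1}
J.~Loveridge, A.~Levis, L.~Di~Girolamo, V.~Holodovsky, L.~Forster, A.~B. Davis, and Y.~Y. Schechner.
\newblock Retrieving 3{D} distributions of atmospheric particles using {A}tmospheric {T}omography with 3{D} {R}adiative {T}ransfer -- {P}art 1: {M}odel description and {J}acobian calculation.
\newblock {\em Atmos. Meas. Tech.}, 16:1803--1847, 2023.

\bibitem{Lov2}
J.~Loveridge, A.~Levis, L.~Di~Girolamo, V.~Holodovsky, L.~Forster, A.~B. Davis, and Y.~Y. Schechner.
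\newblock Retrieving 3{D} distributions of atmospheric particles using {A}tmospheric {T}omography with 3{D} {R}adiative {T}ransfer -- {P}art 2: {L}ocal optimization.
\newblock {\em Atmos. Meas. Tech.}, 16:3931--3957, 2023.

\bibitem{MY}
M.~Machida and M.~Yamamoto.
\newblock Global {L}ipschitz stability in determining coefficients of the radiative transport equation.
\newblock {\em Inverse Problems}, 30(3):035010, 2014.

\bibitem{MCB}
W.~Martin, B.~Cairns, and G.~Bal.
\newblock Adjoint methods for adjusting three-dimensional atmosphere and surface properties to fit multi-angle/multi-pixel polarimetric measurements.
\newblock {\em J. Quant. Spectrosc. Radiat. Transfer}, 144:68--85, 2014.

\bibitem{Martinez}
A.~Martinez.
\newblock {\em An introduction to semiclassical and microlocal analysis}.
\newblock Springer, New York, 2002.

\bibitem{PSUZ}
G.~P. Paternain, M.~Salo, G.~Uhlmann, and H.~Zhou.
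\newblock The geodesic {X}-ray transform with matrix weights.
\newblock {\em Amer. J. Math.}, 141(6):1707--1750, 2019.

\bibitem{S-id}
P.~Stefanov.
\newblock The identification problem for the attenuated {X}-ray transform.
\newblock {\em Amer. J. Math.}, 136(5):1215--1247, 2014.

\bibitem{ST}
P.~Stefanov and A.~Tamasan.
\newblock Uniqueness and non-uniqueness in inverse radiative transfer.
\newblock {\em Proc. Amer. Math. Soc.}, 137(7):2335--2344, 2009.

\bibitem{SU}
P.~Stefanov and G.~Uhlmann.
\newblock An inverse source problem in optical molecular imaging.
\newblock {\em Anal. PDE}, 1(1):115--126, 2008.

\bibitem{SZ}
P.~Stefanov and Y.~Zhong.
\newblock Inverse boundary problem for the two photon absorption transport equation.
\newblock {\em SIAM J. Math. Anal.}, 54(3):2753--2767, 2022.

\bibitem{UV}
G.~Uhlmann and A.~Vasy.
\newblock The inverse problem for the local geodesic ray transform (with an appendix by H.~Zhou).
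\newblock {\em Invent. Math.}, 205(1):83--120, 2016.

\bibitem{Zhou}
J.~Zhou.
\newblock Appearance compensation in volume rendering.
\newblock {\em arXiv:2610.15030}, 2026.

\end{thebibliography}

\end{document}
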